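# Characterising Fixed-Parameter Tractability of Query Evaluation over Frontier-Guarded TGDs and Regular Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the parameterized complexity of ontology mediated queries (OMQs) that combine frontier-guarded TGDs with unions of conjunctive two-way regular path queries (UC2RPQs). Arities are unrestricted, and the parameter is the size of the OMQ. Assuming FPT ≠ W[1], a recursively enumerable class of such OMQs is fixed-parameter tractable iff its members are equivalent to OMQs of bounded width, and every other class is W[1]-hard. Width is the submodular width of the rule bodies and of a hypergraph in which strongly connected groups of path atoms are contracted. This extends Feier's characterization for guarded TGDs and unions of conjunctive queries (UCQs) in both the ontology language and the query language. For UCQs we also compute an equivalent OMQ of optimal width. For the empty ontology we obtain the tractability border for UC2RPQs over graph databases. This border is not bounded semantic treewidth, as had been proposed: we give a class of unbounded semantic treewidth that can be evaluated in polynomial time.

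## 1 Introduction

An ontology mediated query (OMQ) evaluates a query over a database together with the consequences of a logical theory. Such theories are often written as tuple generating dependencies (TGDs). Evaluation is undecidable for arbitrary TGDs, but decidable for guarded TGDs (GTGD), where one body atom contains all body variables [6]. In *frontier-guarded* TGDs (FGTGD), only the variables shared with the head need a guard [1]. These rules can have arbitrary conjunctive queries (CQs) as bodies, and they include monadic Datalog.

For CQs without an ontology, the limits of fixed-parameter tractable (fpt) evaluation are known. The criterion for a recursively enumerable (r.e.) class is bounded treewidth up to equivalence when arities are bounded [13], and bounded submodular width up to equivalence in general [16, 7]. The latter rests on the following result about constraint satisfaction problems (CSPs) with a prescribed hypergraph.

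**Theorem 1 (Marx [16]; Lanzinger [15, Theorem 1.4]).** *Let $\mathbb H$ be an r.e. class of hypergraphs. If $\mathbb H$ has bounded submodular width, then p-CSP$(\mathbb H)$ is fpt. Otherwise it is W[1]-hard.*

Marx proved the algorithm, and intractability under the Exponential Time Hypothesis (ETH). W[1]-hardness comes from Lanzinger's recent preprint. With Marx's theorem alone, our characterizations hold under ETH, with "not fpt" in place of "W[1]-hard".

For OMQs based on unions of CQs (UCQs), the border was found for description logics in [5] and for guarded TGDs of bounded arity in [4]. Feier [9] removed the arity bound: under ETH, an r.e. class from (GTGD, UCQ) is fpt iff it has bounded semantic submodular width. Frontier-guarded ontologies are not covered by these results. It is observed in [4] that the width of the UCQ cannot be the criterion for them, since a rule body can hide a hard query. That paper classifies frontier-guarded TGDs only as closed-world constraints, with bounded arity and bounded heads.

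Recursion can also occur in the query, most commonly in unions of conjunctive two-way regular path queries (UC2RPQs). Their complexity under guarded TGDs is studied in [2]. To our knowledge, their fpt border was unknown even without an ontology. Bounded semantic treewidth is sufficient, and has been proposed as the exact criterion [17, 11, 10].

The question of this paper is therefore: *which classes $\mathbb Q$ of Boolean OMQs from (FGTGD, UC2RPQ) admit fpt evaluation?* We write p-OMQ$(\mathbb Q)$ for the evaluation problem, parameterized by the size of the OMQ. The answer uses a notion of width (Definition 1) that on (GTGD, UCQ) is the submodular width of the UCQ.

**Main Result 1.** Let $\mathbb Q$ be an r.e. class from (FGTGD, UC2RPQ). If $\mathbb Q$ has unbounded semantic width, then p-OMQ$(\mathbb Q)$ is W[1]-hard. Assuming FPT ≠ W[1], it is fpt iff $\mathbb Q$ has bounded semantic width.

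For UCQs we can say more. Feier asks whether her normal forms, called covers, have optimal width for each individual OMQ. We construct different normal forms that do.

**Main Result 2.** For every OMQ from (FGTGD, UCQ), an equivalent OMQ of least width in that language is computable. It can be chosen guarded if the input is guarded. An r.e. class is fpt if this least width is bounded, and W[1]-hard otherwise.

**Main Result 3.** Assuming FPT ≠ W[1], an r.e. class of UC2RPQs is fpt iff its members are equivalent to UC2RPQs of bounded width. Unconditionally, there is a decidable class of path queries over a three-letter alphabet that has unbounded semantic treewidth and can be evaluated in polynomial time.

Several of our tools adapt earlier ideas. Stable homomorphisms generalize the query-initial databases of [9], which go back to [5]. Attaching tree-like databases to guarded sets also comes from [9]. Encoding a CSP along connected sets follows [13, 16], predicates for subqueries follow [3], and under-approximating path queries by refinements follows [11]. The main new step is Lemma 9, which extracts a hard CSP from a path query although its witnessing paths may be rerouted.

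## 2 Preliminaries

**Structures, Databases.** A *structure* is a set of facts over a finite schema, nullary facts included. A *database* is a finite structure. We write $\mathsf{dom}(A)$ for the constants occurring in $A$, $A|_X$ for the facts with all constants in $X$, and $A\to B$ if there is a homomorphism. A set is *guarded* in $A$ if it is empty or contained in one fact. Tuples and facts may stand for their sets of constants, and conjunctions of relational atoms are identified with structures.

**Path Queries.** An *automaton* has a finite nonempty set of states and transitions $(\sigma,R,\tau)$ or $(\sigma,R^-,\tau)$, with $R$ binary. The *run graph* of $A$ has nodes $(a,\sigma)$, for constants $a$ and states $\sigma$. It has an arc from $(a,\sigma)$ to $(b,\tau)$ if there is a transition $(\sigma,R,\tau)$ with $R(a,b)\in A$, or a transition $(\sigma,R^-,\tau)$ with $R(b,a)\in A$. Reflexive reachability is denoted by $\preceq$.

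A *C2RPQ* is an existentially quantified conjunction of relational atoms and *path atoms* $(x,\sigma)\preceq(y,\tau)$. Variables range over $\mathsf{dom}(A)$. A *UC2RPQ* is a finite union of C2RPQs over a common automaton. The usual atoms $x\xrightarrow{L}y$, with $L$ regular, translate into this form by a disjunction over initial and final states. Queries are Boolean unless free variables are shown.

**TGDs, Ontology Mediated Queries.** A TGD is a constant-free rule $\beta(\bar x,\bar y)\to\exists\bar z\,\eta(\bar x,\bar z)$, where $\beta,\eta$ are conjunctions of relational atoms. It is *frontier-guarded* if its frontier $\bar x$ is guarded in $\beta$. We assume that heads are single atoms. This is achieved by a fresh head symbol and rules with one body atom. FGDLog consists of the frontier-guarded TGDs without existential variables.

An *OMQ* is a triple $Q=(\mathcal O,\mathbf S,q)$. For an $\mathbf S$-database $D$, we write $D\models Q$ if the chase of $D$ with $\mathcal O$ satisfies $q$. This property is preserved under homomorphisms. Equivalence, written $\equiv$, refers to $\mathbf S$-databases. For an FGDLog program $\Pi$ we denote the chase by $\Pi(D)$. The constants of each of its facts are guarded in $D$.

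**Theorem 2 (Bárány, Benedikt, ten Cate [3]).** *Given frontier-guarded TGDs and a CQ whose answer variables are guarded, one can compute an FGDLog program that outputs the certain answers to the CQ on every database.*

**Parameterized Complexity.** We use the standard notions of fpt algorithm and fpt-reduction, with computable dependence on the parameter. An instance of p-CSP$(\mathbb H)$ consists of $H\in\mathbb H$, which is the parameter, and an explicitly listed set $R_e$ of functions on $e$ for every edge $e$. It asks for a function $s$ on $V(H)$ with $s|_e\in R_e$ for all $e$.

**Structural Measures.** Hypergraphs are finite and have neither empty edges nor isolated vertices. The edges of $H[X]$ are the nonempty sets $e\cap X$. The edges of $H_A$ are the nonempty sets of constants of facts of $A$. Connectivity refers to the Gaifman graph.

The *submodular width* $\mathsf{SMW}(H)$ is the least $k$ with the following property. For every monotone submodular $b:2^{V(H)}\to\mathbb R_{\ge0}$ with $b(\emptyset)=0$ and $b(e)\le1$ on all edges, some tree decomposition has $b(X)\le k$ for all bags $X$. It is computable by linear programming, since only finitely many sets of bags exist. We put $\mathsf{SMW}(A)=\mathsf{SMW}(H_A)$. Set-valued maps are extended to sets by taking unions.

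**Lemma 1.**

1. *Let $\mu:V(H)\to2^{V(H')}$. Suppose that $\{x\mid v\in\mu(x)\}$ is nonempty and connected for all $v\in V(H')$, that each edge of $H'$ lies in $\mu(e)$ for some edge $e$ of $H$, and that each such $\mu(e)$ is empty or lies in an edge of $H'$. Then $\mathsf{SMW}(H')\le\mathsf{SMW}(H)$.*
2. *If $V(H_1)\cap V(H_2)$ is empty, or lies in an edge of $H_1$ and in an edge of $H_2$, then $\mathsf{SMW}(H_1\cup H_2)\le\max_i\mathsf{SMW}(H_i)$.*

*Proof.* (1) If $b$ is as above for $H'$, then so is $b\circ\mu$ for $H$. Applying $\mu$ to the bags of a tree decomposition of $H$ gives one of $H'$. (2) Choose decompositions for the two restrictions of $b$, and join them at bags containing the intersection. ∎

Thus SMW does not increase when we pass to $H[X]$, identify a connected set, or add or delete an edge contained in another edge. Adding private vertices to an edge does not increase it either.

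**Lemma 2.** *Given $Q$ from (FGDLog, UC2RPQ) and a sentence $\theta$ of guarded second-order logic (GSO) that is preserved under homomorphisms of databases, it is decidable whether all databases satisfying $Q$ satisfy $\theta$. In particular, equivalence of such OMQs is decidable.*

*Proof.* $Q$ is GSO-definable: it says that $q$ holds in every extension of the database by facts on guarded sets that is closed under the rules. If $D\models Q$, unfold the walks of a match into fresh paths and the derivations of the facts used into trees. This gives $W\to D$ with $W\models Q$ and treewidth bounded computably in $Q$. It therefore suffices to test satisfiability of $Q\wedge\neg\theta$ on databases of that treewidth, which is decidable [8, 12]. ∎

## 3 Normalizing OMQs: Summaries and Refinements

We first explain why the underlying graph of a path query does not determine its complexity.

**Example 1.** For a hypergraph $H$, let $q_H$ have one variable $x_e$ and an atom $U_e(x_e,x_e)$ for each edge $e$. It also has the atom $x_e\xrightarrow{a_v^*}x_{e'}$ whenever $v\in e\cap e'$. For each $v$, these atoms say that all $x_e$ with $v\in e$ lie in one strongly connected component of the $a_v$-edges. Once the components are computed, evaluating $q_H$ is a CSP over $H$ whose values are components. Each $R_e$ has at most one tuple per database constant. Paths thus let a binary schema imitate relations of any arity.

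**Definition 1.** Let $p$ be a C2RPQ. Regard its path atoms as arcs between pairs $(x,\sigma)$ of a variable and a state. The *class* $[x,\sigma]$ is the strongly connected component of $(x,\sigma)$. For a set $X$ of variables, let
$$X^\sharp=X\cup\{[x,\sigma]\mid x\in X,\ \sigma\text{ a state}\}.$$
The hypergraph $H_p^\sharp$ has the following edges:

- $\{x\}^\sharp$ for every variable $x$;
- $X^\sharp$ for the variable set $X\neq\emptyset$ of every relational atom;
- $\{[x,\sigma],[y,\tau]\}$ for every path atom $(x,\sigma)\preceq(y,\tau)$.

The *width* of an OMQ is the maximum of $1$, the SMW of its rule bodies, and $\mathsf{SMW}(H_p^\sharp)$ over its disjuncts $p$. A class has *bounded semantic width* if, for some $k$, each member is equivalent to an OMQ from (FGDLog, UC2RPQ) of width at most $k$.

For a CQ $p$, Lemma 1 gives $\mathsf{SMW}(H_p^\sharp)=\mathsf{SMW}(p)$. Guarded bodies have SMW at most $1$, so on (GTGD, UCQ) width is the measure used in [9].

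In this section we construct under-approximations $Q^{(k)}$ of $Q$ of width at most $k$. We show that either $Q\equiv Q^{(k)}$, or $Q$ can simulate the CSP of a hypergraph of SMW greater than $k$.

### 3.1 Summaries

Fix $Q=(\mathcal O,\mathbf S,q)$, and let $\mathbf T$ consist of all its symbols. Let $n\ge2$ bound their arities and the number of variables in each rule and each disjunct.

A *pattern* is a C2RPQ $\varphi(\bar x)$ over $\mathbf T$ with at most $n$ free and at most $n$ quantified variables. The empty conjunction is allowed. For each of the finitely many patterns we introduce a symbol $P_\varphi$. For the pattern $\varphi(x,y)=\big((x,\sigma)\preceq(y,\tau)\big)$ we add the transition $(\sigma,P_\varphi,\tau)$ to the automaton. A structure is *sound* if $\varphi(\bar a)$ holds in its $\mathbf T$-reduct for each of its facts $P_\varphi(\bar a)$.

The *saturation* of a conjunction $\psi'$ is obtained in three steps:

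1. For each atom $P_\varphi(\bar x)$, add the atoms of $\varphi(\bar x)$, with fresh quantified variables.
2. Add a path atom for each transition along a binary atom.
3. Close the path atoms under reflexivity and transitivity.

We write $\psi'\vdash\psi$ if $\psi$ maps homomorphically into the saturation of $\psi'$, fixing its free variables. This is decidable. If $\psi$ is over $\mathbf T$ and $\psi'$ holds in a sound structure, it ensures that $\psi$ holds in the $\mathbf T$-reduct.

Let $q^+$ be the union of all C2RPQs $\psi'$ with at most $n^2$ variables such that $\psi'\vdash p$ for some disjunct $p$ of $q$. Let $\Gamma_k$ consist of all FGDLog rules $\beta\to P_\varphi(\bar x)$ with at most $n$ variables, $\mathsf{SMW}(\beta)\le k$ and $\beta\vdash\varphi(\bar x)$. Applying $\Gamma_k$ preserves soundness.

A *star* with *centre* $X\subseteq\mathsf{dom}(C)$ is a $\mathbf T$-database $C=C_0\cup C_1\cup\dots\cup C_m$ such that:

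- $\mathsf{dom}(C_0)\subseteq X$;
- each constant outside $X$ occurs in only one $C_i$;
- for $i\ge1$, the *boundary* $\partial_i=\mathsf{dom}(C_i)\cap X$ has at most $n$ elements.

Its *summary* is
$$\widehat C=C_0\cup\{P_\varphi(\bar a)\mid i\ge1,\ \bar a\subseteq\partial_i,\ C_i\models\varphi(\bar a)\}.$$

**Lemma 3.** *If $C\models q$, then $\widehat C\models q^+$. If $C\models\varphi(\bar a)$ for a pattern $\varphi$ and $\bar a\subseteq X$, then $\widehat C\vdash\varphi(\bar a)$.*

*Proof.* Let $h$ be a match of the disjunct or pattern $\psi$. Call $i$ *hit* if $h$ uses a constant of $C_i$ outside $X$. Let $N$ consist of the constants of $X$ used by $h$ and the boundaries of all hit parts. For a disjunct, $|N|\le n^2$.

Let $\psi'$ be the conjunction of all relational and path atoms true in $\widehat C$ on $N$. For each hit $i$, it contains $P_{\varphi_i}(\partial_i)$, where $\varphi_i$ lists all atoms true in $C_i$ on $\partial_i$ and the other constants of $C_i$ used by $h$, the latter being quantified.

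We check that $h$ maps $\psi$ into the saturation of $\psi'$. A relational atom is mapped into $C_0$, or into a boundary, or is listed in some $\varphi_i$. In each case its image is in the saturation. A walk that avoids $X$ stays in one hit part and is recorded in its $\varphi_i$. Cut any other walk at its first and last visits to $X$, both of which are in $N$. Nontrivial outer pieces are recorded in patterns $\varphi_i$. The middle piece becomes a walk in $\widehat C$ when each passage through some $C_i$, $i\ge1$, is replaced by one of the new transitions.

Hence $\psi'\vdash\psi$. Both claims follow, since $\psi'$ holds in $\widehat C$ and is contained in its saturation. ∎

For $k\ge1$ we define inductively when a pair $(C,G)$ is *$k$-tree-like*. The set $G$ must be guarded in $C$, and $C$ must be a star with centre $X\supseteq G$ such that $|X|\le n$, $\mathsf{SMW}(H_C[X])\le k$, and all $(C_i,\partial_i)$ with $i\ge1$ are $k$-tree-like. The base case is $m=0$. Adding $\mathbf T$-facts on guarded sets preserves this property.

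**Lemma 4.** *Let $(C,G)$ be $k$-tree-like, and let $h:C\to M$, where $M$ is closed under $\Gamma_k$. If $C\models\varphi(\bar a)$ with $\bar a\subseteq G$, then $P_\varphi(h(\bar a))\in M$.*

*Proof.* By induction, $h$ maps $\widehat C$ into $M$. Each boundary is guarded in both $C$ and $\widehat C$, so the guarded sets of $\widehat C$ are exactly the subsets of $X$ guarded in $C$. Thus $\widehat C\to P_\varphi(\bar a)$, read as a rule, is frontier-guarded and has a body of SMW at most $k$. By Lemma 3 it belongs to $\Gamma_k$. ∎

**Lemma 5.** *Every OMQ from (FGTGD, UC2RPQ) is effectively equivalent to one from (FGDLog, UC2RPQ). If its query is a UCQ, the new query can be chosen to be a UCQ.*

*Proof.* For UCQs, apply Theorem 2 to each disjunct. In general, let $M$ be the chase of $D$ with $\mathcal O\cup\Gamma_1$, and let $M_0=M|_{\mathsf{dom}(D)}$. We claim that $D\models Q$ iff $M_0\models q^+$. The "if" direction follows from soundness.

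Conversely, let $C\models q$ be a finite stage of the chase with $\mathcal O$. The constants of every fact of $C$ lie in a *host*, which is a fact of $D$ or a fact that introduced nulls. Make each fact that introduced nulls a child of a host of the guard used to create it, or a child of $D$ if the frontier is empty. The subtree below such a fact, with the facts hosted there, meets the rest of $C$ only in the frontier constants.

Hence $C$ is a star with centre $\mathsf{dom}(D)$ whose parts $(C_i,\partial_i)$ are $1$-tree-like. Lemma 4 gives $\widehat C\subseteq M_0$, and Lemma 3 gives $M_0\models q^+$.

By Theorem 2, an FGDLog program computes $M_0$ from $D$ in fresh copies of the symbols. Combine it with the corresponding copy of $q^+$. ∎

### 3.2 Carried Hypergraphs and Stable Homomorphisms

Let $H$ be a hypergraph. A *family* over $H$ is a finite set $\mathcal F$ of functions defined on subsets of $V(H)$ that contains the empty function and is closed under restriction. A *solution* is a function $s$ on $V(H)$ with $s|_e\in\mathcal F$ for every edge $e$.

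A *labelling* of a database $D$ is a map $\lambda:\mathsf{dom}(D)\to2^{V(H)}$ such that, for every fact $\alpha$, the set $\lambda(\alpha)$ is covered by at most two edges. The database $D\otimes\mathcal F$ consists of the facts
$$\alpha^s=R\big((a_1,s|_{\lambda(a_1)}),\dots,(a_j,s|_{\lambda(a_j)})\big)$$
for all $\alpha=R(a_1,\dots,a_j)\in D$ and all $s\in\mathcal F$ with domain $\lambda(\alpha)$. It has the following property.

> $(\ast)$ The functions attached to the constants of a guarded set have a common extension in $\mathcal F$.

A *lift* is a homomorphism $f:A\to B$ of databases that, for each guarded set $G$ of $A$, is injective on $G$ and maps $A|_G$ onto $B|_{f(G)}$. Lifts compose. The projection $\pi:D\otimes\mathcal F\to D$ is a lift, because $\mathcal F$ is closed under restriction.

**Definition 2.** An OMQ $Q$ *carries* $H$ via $(D,\lambda)$ if $D\models Q$ and every family $\mathcal F$ with $D\otimes\mathcal F\models Q$ has a solution.

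Equivalent OMQs carry the same hypergraphs.

**Lemma 6.** *It is decidable whether $Q$ carries $H$ via $(D,\lambda)$.*

*Proof.* By Lemma 5, assume that the ontology is in FGDLog, and check that $D\models Q$. A *model* for $f:W\to D$ consists of connected sets $K_v\subseteq W_v=\{w\mid v\in\lambda(f(w))\}$, for $v\in V(H)$, such that for each edge $e$ some fact meets all $K_v$ with $v\in e$. Let $\theta$ say that every homomorphism to $D$ has a model. This is a GSO sentence preserved under homomorphisms. By Lemma 2, it suffices to show that $Q$ carries $H$ via $(D,\lambda)$ iff $Q$ implies $\theta$.

Suppose that $Q$ implies $\theta$ and that $D\otimes\mathcal F\models Q$. Take a model for $\pi$. By $(\ast)$, the functions attached to $K_v$ all have the same value $s(v)$ at $v$. Again by $(\ast)$, $s$ is a solution.

Conversely, let $f:W\to D$ with $W\models Q$. Let $\mathcal F$ consist of the empty function and all functions $s$ that assign to each $v$ in their domain a connected component of $W_v$, such that one fact meets all these components. Attaching to each constant the components containing it gives $W\to D\otimes\mathcal F$. So $\mathcal F$ has a solution, which is a model for $f$. ∎

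The *type* $\mathsf{tp}_A(\bar a)$ is the set of equalities, path atoms and relational atoms over $x_1,\dots,x_{|\bar a|}$ that are true of $\bar a$. Relational atoms may contain *wildcards*, each standing for its own quantified variable. In particular, the type records which subsets of $\bar a$ are guarded. Homomorphisms can only enlarge types.

Fix a bound $n$. The *profile* of $f:W\to D$ is the set of pairs $(t,f(\bar a))$ with $|\bar a|\le n$ and $t\subseteq\mathsf{tp}_W(\bar a)$. We work either with all homomorphisms between databases or with lifts only. In either setting, $f:W\to D$ is *stable* if $W\models Q$ and, for every $g:W'\to W$ with $W'\models Q$, the map $f\circ g$ has the same profile as $f$.

**Lemma 7.** *In either setting, every $D\models Q$ has a stable $f:W\to D$.*

*Proof.* There are finitely many profiles over $D$, and the profile of $f\circ g$ is contained in that of $f$. Among the maps $f:W\to D$ with $W\models Q$, choose one with an inclusion-minimal profile. ∎

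### 3.3 Refining Rules

Let $Q=(\Pi,\mathbf S,q)$ be from (FGDLog, UC2RPQ), and let $k\ge1$. A *refinement* of a rule or CQ adds to its body $\mathbf S$-atoms over its variables and wildcards, and then identifies some variables. There are finitely many refinements. Let $\Pi_k$ consist of the refinements of rules of $\Pi$ whose bodies have SMW at most $k$. If $q$ is a UCQ, define $q_k$ in the same way.

**Lemma 8.** *Suppose that one of the following holds:*

- (a) *$Q$ carries no hypergraph of SMW greater than $k$;*
- (b) *every $D\models Q$ has some $W\to D$ with $W\models Q$ and $\mathsf{SMW}(W)\le k$.*

*Then $Q\equiv(\Pi_k,\mathbf S,q)$. If $q$ is a UCQ, then $Q\equiv(\Pi_k,\mathbf S,q_k)$.*

*Proof.* The refined OMQs clearly imply $Q$. For the converse, let $D\models Q$, and let $n$ bound the number of variables in rules and disjuncts. We first find $f:W\to D$ with $W\models Q$ and the following property.

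> $(\dagger)$ For each tuple $\bar c$ of $W$ of length at most $n$, there is a tuple $\bar a$ with $f(\bar a)=f(\bar c)$, $\mathsf{tp}_W(\bar c)\subseteq\mathsf{tp}_W(\bar a)$ and $\mathsf{SMW}(H_W[\bar a])\le k$.

Under (b), take $\bar a=\bar c$. Under (a), take stable homomorphisms $f:W\to D$ and $g:W'\to W$. Given $\bar c$, choose a maximal $t\supseteq\mathsf{tp}_W(\bar c)$ such that $(t,f(\bar c))$ is in the profile of $f$. By stability, $W'$ has a tuple satisfying $t$ over $f(\bar c)$. Let $\bar a$ be its image in $W$. Then $\mathsf{tp}_W(\bar a)=t$ by maximality, and $(t,\bar a)$ is in the profile of $g$.

We show that $Q$ carries $H=H_W[\bar a]$, which gives $(\dagger)$. Label $w\in\mathsf{dom}(W')$ by $\{g(w)\}\cap\bar a$. The label of each fact is empty or an edge of $H$.

Suppose that $W'\otimes\mathcal F\models Q$. By stability of $g$, this database has a tuple satisfying $t$ over $\bar a$. By the equalities in $t$, the tuple has exactly one constant $b_y$ over each $y\in\bar a$. Let $s(y)$ be the value at $y$ of the function attached to $b_y$. For each edge $e$, the type $t$ says that $\{b_y\mid y\in e\}$ is guarded. By $(\ast)$, $s$ is a solution.

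It remains to prove that $f$ maps $\Pi(W)$ into $\Pi_k(D)$. We use induction on derivations. Suppose that a rule is applied with its variables mapped to $\bar c$. Take $\bar a$ from $(\dagger)$, and refine the rule by the relational atoms and equalities of $\mathsf{tp}_W(\bar a)$.

Each original body atom is mapped to a guarded set of $W$, so its variables are covered by an added atom. Up to private vertices and contained edges, the refined body therefore has the hypergraph $H_W[\bar a]$. So the refined rule is in $\Pi_k$. It applies at $f(\bar c)$: the added atoms and equalities hold in $D$, and the original atoms are available by induction.

Hence $\Pi_k(D)\models q$. If $q$ is a UCQ, the same step applied to a matched disjunct gives $\Pi_k(D)\models q_k$. ∎

### 3.4 Refining Path Queries

Here $q$ is a UC2RPQ evaluated without an ontology. We assume that every variable occurs in a relational atom. This can be arranged by adding atoms with wildcards and taking a union over the possibilities.

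A *path refinement* of $q$ is obtained from a disjunct by adding relational atoms over its variables and wildcards, adding path atoms over its variables, and identifying variables. Finally, one may delete path atoms that follow from the remaining ones by reflexivity and transitivity. There are finitely many path refinements, and each implies $q$.

**Lemma 9.** *For every database $M\models q$, there are a path refinement $p$ with $M\models p$, a hypergraph $H$ with $\mathsf{SMW}(H^\sharp_p)\le\max(1,\mathsf{SMW}(H))$, a lift $A\to M$ and a labelling $\lambda$ such that $q$ carries $H$ via $(A,\lambda)$.*

*Proof.* Stability refers to lifts, and $n$ bounds the number of variables in a disjunct. We construct lifts
$$A\xrightarrow{f_3}A_2\xrightarrow{f_2}A_1\xrightarrow{f_1}A_0\xrightarrow{f_0}M.$$

*Fixing a type.* Choose $f_0$ and $f_1$ stable. Take $(t,\bar m)$ in the profile of $f_0$ such that $t$ contains the atoms of a disjunct $p_0$ and is maximal for $\bar m$. By stability of $f_0$, some tuple $\bar c$ of $A_1$ over $\bar m$ satisfies $t$. Its image $\bar y=f_1(\bar c)$ has type exactly $t$. Let $X$ and $Y$ be the sets of constants in $\bar c$ and $\bar y$.

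Regard $Y$ as a set of variables. The *classes* are the equivalence classes of pairs $(y,\sigma)$, $y\in Y$, under mutual reachability in the run graph of $A_0$. They are partially ordered by $\preceq$. Let $p$ consist of the relational atoms of $t$, all path atoms within a class, and all path atoms from a class $u$ to a class that *covers* $u$, that is, an immediate successor of $u$. Then $p$ is a path refinement of $p_0$, and $M\models p$. Its classes over $Y$ in the sense of Definition 1 are the classes just defined.

Let $H$ have the edges $G^\sharp$, for nonempty $G\subseteq Y$ guarded in $A_0$, and $\{u,v\}$ whenever $v$ covers $u$. The hypergraphs $H_p^\sharp$ and $H$ differ only by contained edges and by vertices that come from wildcards. Lemma 1 gives the stated inequality.

*Separating the paths.* Start $A_2$ as $A_1|_X$. For each path atom of $p_0$, take a witnessing walk in $A_1$. List its constants as $b_0,\dots,b_j$, omitting consecutive repetitions. If $j\ge2$, add a path from $b_0$ to $b_j$ through fresh copies of $b_1,\dots,b_{j-1}$, placing a copy of $A_1|_{\{b_i,b_{i+1}\}}$ on each consecutive pair. The natural map $f_2$ is a lift, and $A_2\models q$.

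Choose $f_3$ stable. By stability of $f_1$, the database $A$ has a tuple satisfying $t$ over $\bar y$. Let $\bar z$ be its image in $A_2$, so that $(t,\bar z)$ is in the profile of $f_3$.

Put $Z=X\cup\bar z$ and $g=f_1\circ f_2$. The tuple $\bar z$ may lie on the fresh paths, but $g$ maps all of $Z$ into $Y$. Every constant of $A_2$ outside $Z$ is an inner vertex of a unique *segment*, that is, a subpath of a fresh path that meets $Z$ exactly in its ends.

*The labelling.* For $z\in Z$, put $\lambda(z)=\{g(z)\}^\sharp$. Give each inner vertex of a segment with ends $z,z'$ the label $\lambda(z)\cup\lambda(z')$. The label of a fact within $Z$ is empty or an edge $G^\sharp$. Every other fact lies on one segment, so two edges cover its label. Pull $\lambda$ back to $A$ along $f_3$.

*Extracting a solution.* Suppose that $B=A\otimes\mathcal F$ satisfies $q$. By stability of $f_3$, $B$ has a tuple satisfying $t$ over $\bar z$. This gives, for each $y\in Y$, a constant $b_y$ whose attached function $s_y$ has domain $\{y\}^\sharp$.

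Consider a path atom $(y,\sigma)\preceq(y',\tau)$ of $p$, with classes $u=[y,\sigma]$ and $v=[y',\tau]$. Take a walk from $(b_y,\sigma)$ to $(b_{y'},\tau)$ in the run graph of $B$. Call a node on it *marked* if its constant lies over $Z$. The image in $A_0$ of a marked node has a class between $u$ and $v$. Since $v$ equals or covers $u$, the marked nodes have first class $u$ and then class $v$. The function attached to a marked node is defined at its class.

The functions at two consecutive marked nodes have a common extension in $\mathcal F$. If the nodes are one step apart, this is $(\ast)$. Otherwise the nodes between them lie over the interior of one segment. Their functions have the same domain, so by $(\ast)$ they are all equal. Their common value extends the functions at both marked nodes.

It follows that the value at $u$ is constant along the marked nodes of class $u$, and likewise for $v$. If $u=v$, we obtain $s_y(u)=s_{y'}(u)$. Thus $s=\bigcup_y s_y$ is a well-defined function on $V(H)$. If $v$ covers $u$, the consecutive marked nodes at which the class changes show that $s|_{\{u,v\}}\in\mathcal F$.

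Finally, if $G\subseteq Y$ is guarded in $A_0$, then $t$ says that $\{b_y\mid y\in G\}$ is guarded in $B$. By $(\ast)$, $s|_{G^\sharp}\in\mathcal F$. So $s$ is a solution. ∎

### 3.5 The Normal Form

Let $Q=(\Pi,\mathbf S,q)$ be from (FGDLog, UC2RPQ), and let $k\ge1$ be an integer. Form $\Gamma_k$ and $q^+$ for the OMQ $(\Pi_k,\mathbf S,q)$, and put $\Pi'=\Pi_k\cup\Gamma_k$. Rewrite $q^+$ equivalently so that every variable occurs in a relational atom. Let $q^{(k)}$ be the union of its path refinements $p$ with $\mathsf{SMW}(H_p^\sharp)\le k$, and define
$$Q^{(k)}=(\Pi',\mathbf S,q^{(k)}).$$
This OMQ is computable and has width at most $k$. By soundness it implies $Q$.

**Lemma 10.** *If $Q$ carries no hypergraph of SMW greater than $k$, then $Q\equiv Q^{(k)}$.*

*Proof.* By Lemma 8, $Q\equiv(\Pi_k,\mathbf S,q)$. Let $W\models Q$ and $M=\Pi'(W)$. Then $M\models q^+$. We will apply Lemma 9 to $M$. Lifts of $M$ need not be $\mathbf S$-databases, so we first realize them by $\mathbf S$-databases.

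*Claim 1.* For each $\alpha\in M$ there is an $\mathbf S$-database $E_\alpha$ such that $\alpha\in\Pi'(E_\alpha)$, the pair $(E_\alpha,\alpha)$ is $k$-tree-like, and some homomorphism $E_\alpha\to W$ fixes the constants of $\alpha$.

For $\alpha\in W$ take $E_\alpha=\{\alpha\}$. Otherwise use induction on derivations, and let $\alpha$ be derived by a match $h$ of a body $\beta$. Identify variables that share an atom and have the same image. The resulting body $\beta'$ has SMW at most $k$ by Lemma 1, and $h$ is injective on each of its atoms.

For each atom $\gamma$ of $\beta'$, take a fresh copy of $E_{h(\gamma)}$ with the constants of $h(\gamma)$ renamed to the variables of $\gamma$. The union of these copies is a star with centre the variables of $\beta'$. The head variables are guarded, so they can be renamed to the constants of $\alpha$. This proves Claim 1.

For a lift $f:B\to M$, let $\mathsf{ext}(B)$ be the union, over all $\alpha\in B$, of a fresh copy of $E_{f(\alpha)}$ attached along the constants of $\alpha$. Then $f$ extends to a homomorphism $\mathsf{ext}(B)\to W$.

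*Claim 2.* $\mathsf{ext}(B)\models Q$ iff $B\models q^+$.

The "if" direction follows from $B\subseteq\Pi'(\mathsf{ext}(B))$ and soundness. Conversely, suppose that $C=\Pi_k(\mathsf{ext}(B))$ satisfies $q$. The extension of $f$ maps $C$ into $M$.

Put the nullary facts of $C$ into $C_0$. They belong to $B$, as $f$ is a lift. Add every other fact to an attached copy in which its constants are guarded. This makes $C$ a star with centre $\mathsf{dom}(B)$ and $k$-tree-like parts. By Lemma 4, $f$ maps each fact $P_\varphi(\bar a)$ of $\widehat C$ into $M$. Since $\bar a$ is guarded in $B$ and $f$ is a lift, the fact belongs to $B$. Thus $\widehat C\subseteq B$, and Lemma 3 proves Claim 2.

Now apply Lemma 9 to $q^+$ and $M$, obtaining $p,H,A,\lambda$. Extend $\lambda$ to $\mathsf{ext}(A)$ by giving the label $\lambda(\alpha)$ to all new constants in the copy attached to $\alpha$. This is a labelling, and $\mathsf{ext}(A)\models Q$ by Claim 2. For every family $\mathcal F$,
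$$\mathsf{ext}(A)\otimes\mathcal F\ \to\ \mathsf{ext}(A\otimes\mathcal F).$$

To see this, fix $(c,s)$ if $c\in\mathsf{dom}(A)$. If $c$ is new in the copy for $\alpha$, send $(c,s)$ to the corresponding constant in the copy for $\alpha^s$. Facts containing a new constant are then preserved. A fact $\gamma$ of $\mathsf{ext}(A)$ without new constants lies on a guarded set of $A$ and maps into $W$. Hence $\gamma\in A$, and each $\gamma^s$ belongs to $A\otimes\mathcal F$ and is its own attached copy.

So if $\mathsf{ext}(A)\otimes\mathcal F\models Q$, Claim 2 gives $A\otimes\mathcal F\models q^+$, and $\mathcal F$ has a solution. Thus $Q$ carries $H$, and $\mathsf{SMW}(H_p^\sharp)\le k$. As $M\models p$, we conclude that $W\models Q^{(k)}$. ∎

## 4 Main Results

### 4.1 Results for (FGTGD, UC2RPQ)

**Theorem 3 (Main Result 1).** *Let $\mathbb Q$ be an r.e. class of OMQs from (FGTGD, UC2RPQ). Assuming FPT ≠ W[1], the following are equivalent:*

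1. *p-OMQ$(\mathbb Q)$ is fpt;*
2. *$\mathbb Q$ has bounded semantic width;*
3. *the hypergraphs carried by members of $\mathbb Q$ have bounded SMW.*

*Without the assumption, if (2) or (3) fails, then p-OMQ$(\mathbb Q)$ is W[1]-hard.*

We begin with the reduction and the algorithm.

**Lemma 11.** *If the members of an r.e. class $\mathbb Q$ from (FGTGD, UC2RPQ) carry hypergraphs of unbounded SMW, then p-OMQ$(\mathbb Q)$ is W[1]-hard.*

*Proof.* By enumeration and Lemma 6, compute a sequence $(Q_i,H_i,D_i,\lambda_i)$ such that $Q_i\in\mathbb Q$ carries $H_i$ via $(D_i,\lambda_i)$, $\mathsf{SMW}(H_i)\ge i$, and $|V(H_i)|$ increases strictly. The class $\{H_i\mid i\ge1\}$ is decidable, and its CSP is W[1]-hard by Theorem 1.

Given an instance $(R_e)_e$ over $H_i$, let $\mathcal F$ consist of the empty function and all partial functions $s$ that, for each edge $e$, agree with some member of $R_e$ on $e\cap\mathsf{dom}(s)$. The solutions of $\mathcal F$ are those of the instance.

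Output $Q_i$ and $D_i\otimes\mathcal F$. Two edges cover each $\lambda_i(\alpha)$, so each fact of $D_i$ has at most quadratically many copies, and these can be listed in fpt time.

A solution $s$ gives the homomorphism $a\mapsto(a,s|_{\lambda_i(a)})$ from $D_i$ to $D_i\otimes\mathcal F$, so the output satisfies $Q_i$. The converse is Definition 2. ∎

**Lemma 12.** *For each $k$, evaluation of OMQs from (FGDLog, UC2RPQ) of width at most $k$ is fpt.*

*Proof.* Every derivable fact lies on a guarded set of $D$. There are thus at most $g(|Q|)\cdot|D|$ candidate facts, for a computable $g$, and at most that many rounds of rule applications. Testing whether a rule derives a given candidate is a CSP over the hypergraph of its body, with the relations restricted to the prescribed head values. By Theorem 1, $M=\Pi(D)$ is computable in fpt time.

Compute the strongly connected components of the run graph of $M$ and the reachability relation between them. For each disjunct $p$, form a CSP over $H_p^\sharp$ in which variables take constants and classes take components:

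- For the edge of a variable or relational atom, list its matches $h$. Extend each by sending $[x,\sigma]$ to the component of $(h(x),\sigma)$, and discard it if this is not well defined.
- For the edge of a path atom, list the assignments of components under which its target is reachable from its source.

Relations on the same edge are intersected. Every match of $p$ sends each class into one component, so it gives a solution. Every solution restricts to a match. The instance has fpt size, and Theorem 1 applies. ∎

*Proof of Theorem 3.* By Lemma 5, we may assume that all ontologies are in FGDLog. Suppose that (3) holds with integer bound $k$. By Lemma 10, each $Q\in\mathbb Q$ is equivalent to the computable OMQ $Q^{(k)}$. This gives (2), and by Lemma 12 also (1). Hence failure of (2) implies failure of (3), which implies W[1]-hardness by Lemma 11. In particular, (1) implies (3) if FPT ≠ W[1].

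Finally, suppose that (2) holds with integer bound $k$. Let $\mathbb Q_k$ be the class of all OMQs from (FGDLog, UC2RPQ) of width at most $k$. It is decidable, and it is fpt by Lemma 12. If FPT ≠ W[1], Lemma 11 bounds the SMW of the hypergraphs it carries. These include all hypergraphs carried by members of $\mathbb Q$, so (3) holds. ∎

### 4.2 Results for (FGTGD, UCQ)

For UCQs, the witness of low width needs no path atoms, and allowing existential rules in it makes no difference. The *semantic submodular width* of $Q$ from (FGTGD, UCQ) is the least width of an equivalent OMQ from that language. The next theorem shows that the minimum exists.

**Theorem 4 (Main Result 2).** *Let $Q$ be from (FGTGD, UCQ), let $(\Pi,\mathbf S,q)$ be an equivalent OMQ from (FGDLog, UCQ), and let $k\ge1$ be real. The following are equivalent:*

1. *$Q$ is equivalent to an OMQ from (FGTGD, UCQ) of width at most $k$;*
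2. *every $D\models Q$ has some $W\to D$ with $W\models Q$ and $\mathsf{SMW}(W)\le k$;*
3. *$Q\equiv(\Pi_k,\mathbf S,q_k)$.*

*An equivalent OMQ of least width is computable, and can be chosen guarded if $Q$ is guarded. An r.e. class from (FGTGD, UCQ) is fpt if it has bounded semantic submodular width, and W[1]-hard otherwise.*

*Proof.* Lemma 8 shows that (2) implies (3), and (3) clearly implies (1).

Assume (1), with witness $(\mathcal O,\mathbf S,q')$. Let $D=C_0\subsetneq\dots\subsetneq C_m$ be a chase sequence that adds one fact per step, with $C_m\models q'$. By downward induction, we find $W_i\to C_i$ with $\mathsf{SMW}(W_i)\le k$ whose chase with $\mathcal O$ satisfies $q'$. Then $W_0$ proves (2). For $W_m$, take a matched disjunct.

Let $h:W_{i+1}\to C_{i+1}=C_i\cup\{\alpha\}$. Call a constant *new* if $h$ sends it to a null introduced with $\alpha$. Group the facts mapped to $\alpha$ into *pieces*, under the equivalence generated by sharing a new constant. Within each piece, identify constants with the same image. In the quotient $\overline W$, each piece is a single copy of $\alpha$, and its new constants occur in no other fact.

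We have $\mathsf{SMW}(\overline W)\le k$ by Lemma 1(1). Let $\mu$ send a new constant to all constants of the fact obtained from its piece, and any other constant to the singleton of its image in $\overline W$. Then $\mu$ maps each fact onto its image. For connectivity, note that if $\alpha$ introduces nulls, the new constants of a piece are connected and every other constant of the piece is adjacent to one of them. If it introduces none, each piece is a single fact.

Obtain $W_i$ by replacing each of these copies of $\alpha$ with the body of the rule that created $\alpha$. Map its frontier to the corresponding constants, and keep its other variables fresh. Then $W_i\to C_i$, and $\overline W$ maps into the chase of $W_i$.

The hypergraph of $W_i$ arises by deleting the new constants, gluing the bodies along their frontiers, and dropping edges contained in guards. Any identified frontier variables share a guard. So $\mathsf{SMW}(W_i)\le k$ by Lemma 1, which completes the induction.

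As $k$ varies, only finitely many OMQs $(\Pi_k,\mathbf S,q_k)$ arise. By Lemma 2 we can find the narrowest one equivalent to $Q$, and it is optimal since (1) implies (3). If $Q$ is guarded, it has an effective rewriting $(\Pi,\mathbf S,q)$ with $\Pi$ guarded Datalog [4]. Then (3) implies $Q\equiv(\Pi,\mathbf S,q_k)$, a guarded OMQ of width at most $k$.

For a class of bounded semantic submodular width, compute these witnesses and apply Lemma 12. If it is unbounded, Lemma 8(a) shows that the class carries hypergraphs of unbounded SMW, and Lemma 11 applies. ∎

On (GTGD, UCQ), our measure therefore coincides with that of [9], and Theorem 4 contains the characterization proved there.

## 5 Revisiting Bounded Arity and Graph Databases

If $W$ has arity at most $r$, then $\mathsf{SMW}(W)\le\mathsf{tw}(W)+1\le r\cdot\mathsf{SMW}(W)$, where the second inequality uses $b(X)=|X|/r$. So for (FGTGD, UCQ) over data schemas of bounded arity, treewidth can replace SMW in condition (2) of Theorem 4 when classes are considered. This gives the counterpart of Grohe's theorem for frontier-guarded ontologies, and in particular for monadic Datalog.

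Path queries behave differently. The treewidth of a UC2RPQ is the maximum treewidth of the underlying graphs of its disjuncts. Its *semantic treewidth* is the least treewidth of an equivalent UC2RPQ. Replacing each bag $X$ by $X^\sharp$ shows that $\mathsf{SMW}(H_p^\sharp)\le\mathsf{tw}(p)+1$. There is no bound in the other direction, even up to equivalence.

**Theorem 5 (Main Result 3).**

1. *Assuming FPT ≠ W[1], evaluation of an r.e. class of UC2RPQs is fpt iff, for some $k$, each member is equivalent to a UC2RPQ of width at most $k$.*
2. *There is a decidable class of one-way conjunctive regular path queries over the alphabet $\{a,b,c\}$ that has unbounded semantic treewidth and polynomial-time combined complexity.*

*Proof.* (1) The "if" direction follows from Theorem 3. If the class is fpt, then the hypergraphs it carries have SMW at most some $k\ge1$. By Lemma 9, each member is equivalent to the union of its path refinements of width at most $k$.

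(2) We apply Example 1 to a variant of the hypergraphs used by Grohe and Marx [14] to separate fractional from integral edge covers. For $m\ge2$, let $V_m$ be the set of $(m+1)$-element subsets of $[2m]$. Assign distinct words of the form $ba^jc$, with $j$ consecutive, to the elements $i\in[2m]$ and $v\in V_m$. Denote them by $u_i$ and $w_v$. Define
$$q_m=\exists x_1\dots x_{2m}\ \bigwedge_{i\in[2m]}x_i\xrightarrow{u_i}x_i\ \wedge\bigwedge_{v\in V_m}\ \bigwedge_{i,j\in v}x_i\xrightarrow{w_v^*}x_j .$$

*Evaluation.* For each $v$, compute the strongly connected components of the binary relation defined by $w_v$. Form a CSP on $V_m$ with edges $e_i=\{v\mid i\in v\}$. For each constant on a closed $u_i$-walk, put its tuple of components into $R_{e_i}$. This CSP is solvable iff $q_m$ holds.

Giving each edge the weight $1/(m+1)$ yields a fractional edge cover of total weight less than $2$. CSPs of bounded fractional edge cover number are solvable in polynomial time [14].

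*Semantic treewidth.* Let $D_m$ have the vertices $1,\dots,2m$, a fresh closed path labelled $u_i$ at each $i$, and a fresh path labelled $w_v$ from $i$ to $j$ for all $i,j\in v$. Then $D_m\models q_m$. Every walk in $D_m$ that spells one of the chosen words is one of these paths. Let $o:\mathsf{dom}(D_m)\to[2m]$ fix $[2m]$ and send each inner vertex to the start of its path.

Suppose that $q_m$ is equivalent to a UC2RPQ of treewidth $k$. Take a match of that query in $D_m$ and replace its atoms by fresh paths spelling the witnessing words. This gives $h:W\to D_m$ with $W\models q_m$. The graph of $W$ is a minor of a subdivision of the underlying multigraph of a disjunct, so $\mathsf{tw}(W)\le\max(k,2)$.

Take a match $x_i\mapsto d_i$ of $q_m$ in $W$. The atoms labelled $u_i$ force $h(d_i)=i$. Let $K_v$ be the set of constants on the walks witnessing the atoms labelled $w_v^*$. This set is connected, contains $d_i$ for all $i\in v$, and satisfies $o(h(K_v))\subseteq v$.

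Any two members of $V_m$ intersect, so the sets $K_v$ intersect pairwise. By the Helly property of subtrees, every tree decomposition of $W$ has a bag that meets all of them. The image of this bag under $o\circ h$ meets every $(m+1)$-element subset of $[2m]$, so it has at least $m$ elements. Hence $\max(k,2)\ge m-1$. ∎

## 6 Conclusions and Future Work

We determined the fpt border for Boolean OMQs built from frontier-guarded TGDs and UC2RPQs, with no restriction on arity. For UCQs, the criterion is bounded semantic submodular width with rule bodies taken into account, and optimal witnesses are computable. For path queries, strongly connected components act as additional variables. Submodular width is therefore needed even over graph databases, where semantic treewidth is not the right criterion.

Three questions remain. We do not know whether an equivalent OMQ of exactly minimal width is computable when path atoms are present. Our normal forms are computable but large, and we have not optimized the dependence on the parameter. Finally, the proof of Lemma 9 uses that a path passes through one constant at a time. Extending the classification to transitive closures of conjunctive queries would require a replacement for that argument.

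## References

1. J.-F. Baget, M. Leclère, M.-L. Mugnier, E. Salvat. On rules with existential variables: Walking the decidability line. *Artificial Intelligence* 175, 2011.
2. J.-F. Baget, M. Bienvenu, M.-L. Mugnier, M. Thomazo. Answering path queries under linear and guarded existential rules. arXiv:2607.22636, 2026.
3. V. Bárány, M. Benedikt, B. ten Cate. Some model theory of guarded negation. *Journal of Symbolic Logic* 83, 2018. arXiv:2005.06299.
4. P. Barceló, V. Dalmau, C. Feier, C. Lutz, A. Pieris. The limits of efficiency for open- and closed-world query evaluation under guarded TGDs. PODS 2020.
5. P. Barceló, C. Feier, C. Lutz, A. Pieris. When is ontology-mediated querying efficient? LICS 2019.
6. A. Calì, G. Gottlob, M. Kifer. Taming the infinite chase: Query answering under expressive relational constraints. *JAIR* 48, 2013.
7. H. Chen, G. Gottlob, M. Lanzinger, R. Pichler. Semantic width and the fixed-parameter tractability of constraint satisfaction problems. IJCAI 2020.
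8. B. Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. *Information and Computation* 85, 1990.
9. C. Feier. Characterising fixed parameter tractability for query evaluation over guarded TGDs. ICDT 2022. arXiv:2101.11727.
10. C. Feier, T. Gogacz, F. Murlak. Evaluating graph queries using semantic treewidth. ICDT 2024.
11. D. Figueira, R. Morvan. Semantic tree-width and path-width of conjunctive regular path queries. *LMCS* 21(1), 2025.
12. E. Grädel, C. Hirsch, M. Otto. Back and forth between guarded and modal logics. *ACM TOCL* 3, 2002.
13. M. Grohe. The complexity of homomorphism and constraint satisfaction problems seen from the other side. *JACM* 54, 2007.
14. M. Grohe, D. Marx. Constraint solving via fractional edge covers. *ACM Transactions on Algorithms* 11, 2014.
15. M. Lanzinger. FPT iff PTIME for homomorphism problems on sparse-incidence and bounded-independence patterns. arXiv:2609.21840, 2026.
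16. D. Marx. Tractable hypergraph properties for constraint satisfaction and conjunctive queries. *JACM* 60, 2013.
17. M. Romero, P. Barceló, M. Y. Vardi. The homomorphism problem for regular graph patterns. LICS 2017.
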